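\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
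\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\an}{\mathrm{an}}
\newcommand{\adm}{\mathrm a}
\newcommand{\wa}{\mathrm{wa}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Cocompactness in $p$-adic period domains via limits of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shram on $p$-adic period domains. The theorem says that $J_b(F)$ acts cocompactly on the weakly admissible locus of any period datum and that, in the minuscule case, the translates of a compact set of admissible points cannot accumulate at a point that is weakly admissible but not admissible. It implies the cocompactness conjecture of Chen--Fargues--Shen. For the first assertion we shorten Shram's argument, keeping the generality of reductive group actions on projective varieties. For the second we give a new argument, which takes a single limit of graphs of linear maps and uses no geometric invariant theory.
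\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\bbQ_p$ and let $(G,\{\mu\},[b])$ be a period datum over $F$. The $\sigma$-centralizer $J_b(F)$ acts on the Berkovich space of the flag variety $\cF=\cF(G,\mu)$. For minuscule $\mu$ it preserves two open subsets
\[
\cF^\adm\subset\cF^\wa\subset\cF^\an.
\]
The \emph{weakly admissible locus} $\cF^\wa$, introduced for all $\mu$ by Rapoport and Zink \cite{RZ}, is defined by the semistability of a filtered isocrystal. The \emph{admissible locus} $\cF^\adm$ is defined by the semistability of a bundle on the Fargues--Fontaine curve. The two conditions agree at classical points by the theorem of Colmez--Fontaine \cite{CF}, but they can differ at other points.

For basic $[b]\in B(G,\mu)$, Chen, Fargues and Shen determined when the two loci are equal. They conjectured that this happens exactly when $J_b(F)$ acts cocompactly on $\cF^\adm$, that is, when the translates of some compact subset of $\cF^\adm$ cover it \cite[Conjecture~7.2]{CFS}. Two proofs have recently appeared. Mieda \cite{Mieda} proves one implication case by case, using the classification of fully Hodge--Newton decomposable pairs, and the other by a study of the stable locus and an induction over Levi subgroups. He also reports that Sugeno has a uniform proof of cocompactness for $\cF^\wa$, which we have not seen. Shram \cite{Shram} deduces the conjecture from the following stronger theorem, of which we give a simpler proof.

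\begin{introtheorem}[Shram; Theorems~\ref{thm:wa} and~\ref{thm:closure}]\label{thm:A}
For every period datum $(G,\{\mu\},[b])$ over $F$ the following hold.
\begin{enumerate}
\item We have $\cF^\wa=J_b(F)\cdot D$ for some compact set $D\subset\cF^\wa$.
\item If $\mu$ is minuscule and $D\subset\cF^\adm$ is compact, then
$\overline{J_b(F)\cdot D}\cap\cF^\wa\subset\cF^\adm$.
\end{enumerate}
\end{introtheorem}

Since $\cF^\adm$ is dense in $\cF^\wa$, the two assertions give the two implications of the conjecture, with no condition on $[b]$ (Corollary~\ref{cor:CFS}).

Totaro \cite{Totaro} and Dat--Orlik--Rapoport \cite{DOR} described weak admissibility by Hilbert--Mumford inequalities. As in \cite{Shram}, this makes assertion (i) a special case of a general statement.

\begin{introtheorem}[Shram; Theorem~\ref{thm:ss}]\label{thm:B}
Let $H$ be a connected reductive group over a non-archimedean local field $F$, and let $L$ be a complete non-archimedean extension of $F$. Suppose that $H_L$ acts on a projective $L$-variety $X$ with an ample rational linearization. Then $H(F)$ acts cocompactly on the set $X^\sst\subset X^\an$ of points that satisfy the Hilbert--Mumford inequality for all cocharacters of $H$ defined over $F$.
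\end{introtheorem}

Here we keep Shram's strategy of making a vector short within its orbit, in the manner of Kempf and Ness \cite{KN}, and we make two changes. We use vectors that are shortest up to a factor $2$, so that the infimum of the norm need not be attained. We also prove that this infimum is positive by reading off a destabilizing cocharacter from a sequence tending to zero, in place of the estimates with weight polytopes in \cite[\S1]{Shram}. The second step adapts the classical proof of the Hilbert--Mumford criterion by the Cartan decomposition, due to Richardson and Birkes \cite{Birkes}.

The main simplification concerns assertion (ii). Fix a faithful representation of $G$. It attaches to $b$ an isocrystal $N$, and to each point $x\in\cF(K)$ a filtered isocrystal $M_x=(N,\Fil_x)$. Write $\cW_K$ for the abelian category of weakly admissible filtered isocrystals over $K$.

\begin{introtheorem}[Theorem~\ref{thm:graphs}]\label{thm:C}
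Let $\mu$ be arbitrary, and let $z\in(\cF\times\cF)^\an$ lie in the closure of the union of the graphs of the elements of $J_b(F)$. Let $x,x'\in\cF(K)$ be the two components of $z$ over an extension $K$ of $\cH(z)$, and suppose that both are weakly admissible. Then every Serre subcategory of $\cW_K$ that contains $M_x$ also contains $M_{x'}$.
\end{introtheorem}

In other words, each Jordan--H\"older factor of $M_{x'}$ occurs in $M_x$. Admissibility amounts to membership in a Serre subcategory, so assertion (ii) follows.

The idea is that the graph of $h\in J_b(F)$ has degree zero in $M_y\oplus M_{hy}$ for weakly admissible $y$, and so does the graph of every scalar multiple of $h$. Degrees can only rise in a limit. Hence a limit $\Gamma$ of such graphs is a subobject of $M_x\oplus M_{x'}$ in $\cW_K$. Given a proper subobject $A\subset M_{x'}$, we can choose the scalars so that $A$ contains $\Gamma\cap M_{x'}$ but does not contain the projection of $\Gamma$ to $M_{x'}$. Then $A$ cannot be the largest subobject of $M_{x'}$ in a Serre subcategory containing $M_x$. Limits of rescaled graphs are the terms of Neretin's \emph{hinges} \cite{Neretin}, and Theorem~\ref{thm:C} is an analogue of the separatedness of moduli of semistable bundles up to $S$-equivalence \cite{Seshadri,Langton}.

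In \cite{Shram}, assertion (ii) is obtained by translating weak admissibility into invariant theory, constructing a common specialization of $x$ and a translate of $x'$ along opposite cocharacters, proving that it is semistable, computing its bundle on the curve, and using the openness of $\cF^\adm$. The limit of graphs replaces these steps. Accordingly, we neither use nor reprove the result on common specializations \cite[Theorem~C]{Shram}. We do keep the device, used in \cite[\S4.2]{Shram}, of attaching bundles to filtered isocrystals through a section of $\BdR^+\to C$.

Section~\ref{sec:ss} contains the proof of Theorem~\ref{thm:B}, and Section~\ref{sec:wa} derives Theorem~\ref{thm:A}(i) from it. Theorem~\ref{thm:C} is proved in Section~\ref{sec:graphs}. Section~\ref{sec:adm} derives Theorem~\ref{thm:A}(ii) and the conjecture. No result of \cite{Shram} or \cite{Mieda} is assumed.

\section{Cocompactness of semistable loci}\label{sec:ss}

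\subsection{The Cartan decomposition and semistability}

In this section $F$ is any non-archimedean local field, with uniformizer $\varpi$. Let $H$ be a connected reductive $F$-group and $S\subset H$ a maximal $F$-split torus. The Cartan decomposition \cite[\S\S1.2 and 3.3.3]{Tits} provides a compact set $\Omega\subset H(F)$ such that every element of $H(F)$ has the form $k\,\nu(\varpi)\,\ell$ with $k,\ell\in\Omega$ and $\nu\in X_*(S)$. Throughout the paper, limits are taken along nets. After passing to a subnet, any net $(h_n)$ in $H(F)$ can thus be written as
\begin{equation}\label{eq:cartan}
h_n=k_n\,\nu_n(\varpi)\,\ell_n,\qquad \nu_n\in X_*(S),\qquad k_n\to k,\quad \ell_n\to\ell\quad\text{in }H(F).
\end{equation}

Let $L$ and $X$ be as in Theorem~\ref{thm:B}, and let $\cL$ be the linearization. The space $X^\an$ is compact Hausdorff \cite[Theorem~3.4.8]{Berkovich}. A positive multiple of $\cL$ embeds $X$ equivariantly into the space $\bbP(V)$ of lines in a representation $V$ of $H_L$. A \emph{lift} of $x\in X^\an$ is a nonzero vector $v\in V\otimes_L\cH(x)$ on the line defined by $x$, where $\cH(x)$ is the completed residue field. Up to a positive factor, the Hilbert--Mumford weight $\mu^\cL(x,\lambda)$ is minus the least $\lambda$-weight occurring in $v$ \cite[\S2.2]{DOR}. The inequalities $\mu^\cL(x,\lambda)\ge0$ therefore take the following form.

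\begin{definition}
A point $x\in X^\an$ with lift $v$ lies in $X^\sst$ if there is no cocharacter $\lambda$ of $H$ over $F$ for which all $\lambda$-weights occurring in $v$ are positive.
\end{definition}

\subsection{Almost minimal vectors}

Choose a basis of $V$ consisting of $S$-eigenvectors, with characters $\chi_i$. For $v\in V\otimes_L\cH(x)$ with coordinates $v_i$, put $\|v\|=\max_i|v_i|$. The next criterion is part of \cite[Theorem~1.6]{Shram}.

\begin{lemma}\label{lem:inf}
A point $x\in X^\an$ with lift $v$ lies in $X^\sst$ if and only if $\inf_{h\in H(F)}\|hv\|>0$.
\end{lemma}
\begin{proof}
If all $\lambda$-weights in $v$ are positive, then $\lambda(\varpi^n)v\to0$. Conversely, suppose that $h_nv\to0$, and write $h_n$ as in \eqref{eq:cartan}. Then $\nu_n(\varpi)\ell_nv=k_n^{-1}h_nv\to0$, that is,
\[
\varpi^{\langle\chi_i,\nu_n\rangle}(\ell_nv)_i\longrightarrow0\qquad\text{for all }i.
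\]
As $(\ell_nv)_i\to(\ell v)_i$, we get $\langle\chi_i,\nu_n\rangle\to+\infty$ whenever $(\ell v)_i\ne0$. So for large $n$ all weights of $\ell^{-1}\nu_n\ell$ occurring in $v$ are positive.
\end{proof}

\begin{theorem}\label{thm:ss}
We have $X^\sst=H(F)\cdot D$ for some compact set $D\subset X^\sst$.
\end{theorem}
\begin{proof}
For $h\in H(F)$, the ratio $\|hv\|/\|v\|$ does not depend on the lift $v$ of $x$ and is continuous in $x$. Hence
\[
D=\bigl\{x\in X^\an:\ \|hv\|\ge\tfrac12\|v\|\text{ for all }h\in H(F)\bigr\}
\]
is closed, and so compact. Lemma~\ref{lem:inf} gives $H(F)\cdot D\subset X^\sst$. If $x\in X^\sst$, the same lemma lets us choose $g\in H(F)$ with $\|gv\|\le2\inf_h\|hv\|$. Since $gv$ is a lift of $gx$, we have $gx\in D$.
\end{proof}

\section{Cocompactness of the weakly admissible locus}\label{sec:wa}

\subsection{Filtered isocrystals}

From now on $F$ is a finite extension of $\bbQ_p$. We write $\breve F$ for its completed maximal unramified extension and $\sigma$ for the Frobenius of $\breve F$. An \emph{isocrystal} is a finite-dimensional $\breve F$-vector space $P$ with a $\sigma$-linear bijection $\varphi$. Let $K/\breve F$ be a field extension. A \emph{filtered isocrystal} $M=(P,\Fil)$ over $K$ is an isocrystal with a finite decreasing $\bbZ$-filtration of $P_K$. Its degree is $\deg M=t_H(M)-t_N(M)$, where $t_N(M)$ is the $\varpi$-adic valuation of $\det\varphi$ and
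\begin{equation}\label{eq:tH}
t_H(M)=\sum_m m\dim\gr^m=m_0\dim P+\sum_{m>m_0}\dim\Fil^m\qquad(m_0\ll0).
\end{equation}
Subisocrystals and quotients carry the induced filtrations. One calls $M$ \emph{weakly admissible} if it has degree $0$ and all its subisocrystals have degree $\le0$. This condition is unaffected by enlarging $K$. The following lemma goes back to Fontaine \cite{Fontaine}; we recall the proof because our field $K$ is arbitrary.

\begin{lemma}\label{lem:abelian}
The weakly admissible filtered isocrystals over $K$ form an abelian category $\cW_K$. Its morphisms are strict for the filtrations, their kernels and images are those of the underlying maps of isocrystals, and the subobjects of an object are its subisocrystals of degree $0$.
\end{lemma}
\begin{proof}
The degree is additive in strict exact sequences. By \eqref{eq:tH}, a bijective morphism $M_1\to M_2$ satisfies $\deg M_1\le\deg M_2$, with equality only if it is an isomorphism. Let $M,M'\in\cW_K$. A subisocrystal $P\subset M\oplus M'$ has $\deg P\le\deg(P\cap M')+\deg\pr_1(P)\le0$, so $M\oplus M'\in\cW_K$. For a morphism $f:M\to M'$ we have
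\[
0\le-\deg\ker f=\deg(M/\ker f)\le\deg f(M)\le0.
\]
Thus $f$ is strict, and its kernel and image have degree $0$. Finally, by additivity, a subisocrystal of degree $0$ of $M$ and the quotient by it both lie in $\cW_K$.
\end{proof}

A \emph{Serre subcategory} of $\cW_K$ is a full subcategory that contains $0$ and is closed under subobjects, quotients and extensions.

\subsection{Period domains}

A period datum consists of a connected reductive $F$-group $G$, a geometric conjugacy class $\{\mu\}$ of cocharacters, and the $\sigma$-conjugacy class of an element $b\in G(\breve F)$. We fix such a datum and the element $b$. Let $E$ be the reflex field of $\{\mu\}$, and let $\cF$ be the flag variety of $\{\mu\}$ over $\breve E$. Let $J_b$ be the $\sigma$-centralizer of $b$. It is a connected reductive $F$-group with $J_b(F)=\{g\in G(\breve F):gb=b\sigma(g)\}$, and the inclusion $J_b(F)\subset G(\breve F)$ comes from a homomorphism $J_{b,\breve F}\to G_{\breve F}$ \cite[Chapter~1]{RZ}.

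Fix a faithful $F$-representation $\rho:G\to\GL(W)$, and let $N$ be the isocrystal $(W\otimes_F\breve F,\rho(b)\sigma)$. The group $J_b(F)$ acts on $N$ by automorphisms. The bundle $N\otimes_{\breve F}\cO_\cF$ has a tautological filtration by subbundles $\Fil^m$, whose ranks we denote by $d_m$, and $\Fil^m_{hx}=h\Fil^m_x$ for $h\in J_b(F)$. For a field extension $K/\breve E$ and $x\in\cF(K)$, put $M_x=(N,\Fil_x)$.

\begin{definition}[{\cite[Definition~1.18]{RZ}}]
A point $x\in\cF(K)$ is \emph{weakly admissible} if $M_x\in\cW_K$; this does not depend on $\rho$. The locus $\cF^\wa$ consists of the $x\in\cF^\an$ that are weakly admissible as $\cH(x)$-valued points.
\end{definition}

We quote the Hilbert--Mumford description of this condition, which originates in \cite{Totaro}. It is used only for Theorem~\ref{thm:wa}.

\begin{theorem}[{\cite[Theorem~9.7.3(ii) and \S9.8]{DOR}}]\label{thm:DOR}
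Let $H=\Res_{F/\bbQ_p}J_b$. The action of $H(\bbQ_p)=J_b(F)$ on $\cF$ comes from an action of $H_{\breve E}$, which has an ample rational linearization $\cL$ with the following property. For every field extension $K/\breve E$, a point $x\in\cF(K)$ is weakly admissible exactly when $\mu^\cL(x,\lambda)\ge0$ for all cocharacters $\lambda$ of $H$ over $\bbQ_p$.
\end{theorem}

\begin{theorem}\label{thm:wa}
We have $\cF^\wa=J_b(F)\cdot D$ for some compact set $D\subset\cF^\wa$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:DOR}, this is Theorem~\ref{thm:ss} for the local field $\bbQ_p$, its extension $\breve E$, the group $\Res_{F/\bbQ_p}J_b$ and the variety $\cF$.
\end{proof}

\section{Relating weakly admissible points by limits of graphs}\label{sec:graphs}

The graph of $h\in J_b(F)$ in $(\cF\times\cF)^\an$ is the image of $(\id,h):\cF^\an\to(\cF\times\cF)^\an$. Let $Z$ be the closure of the union of all these graphs. We use the analytification of the product, rather than the product of topological spaces, so that the two components of a point are defined over one field.

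\begin{theorem}\label{thm:graphs}
Let $z\in Z$, let $K$ be an extension of $\cH(z)$, and let $(x,x')\in\cF(K)\times\cF(K)$ be the pair defined by $z$. Suppose that $M=M_x$ and $M'=M_{x'}$ are weakly admissible. If a Serre subcategory $\cS\subset\cW_K$ contains $M$, then it contains $M'$.
\end{theorem}

We need the semicontinuity of the rank of a matrix in the following form.

\begin{lemma}\label{lem:rank}
Let $Y$ be an $\breve E$-variety and $\cU\subset\cO_Y^e$ a subbundle. Suppose that $z_n\to z$ in $Y^\an$ and that $\gamma_n\to\gamma$ in the space of $e\times d$ matrices over $\breve E$. Then for large $n$,
\[
\dim_{\cH(z)}\gamma^{-1}(\cU_z)\ \ge\ \dim_{\cH(z_n)}\gamma_n^{-1}(\cU_{z_n}).
\]
\end{lemma}
\begin{proof}
After shrinking $Y$ around $z$, the subbundle $\cU$ is fiberwise the kernel of a matrix $Q$ of regular functions. Let $f$ be a minor of $Q\gamma$ and $f_n$ the same minor of $Q\gamma_n$. By the Cauchy--Binet formula, $f_n-f$ is a linear combination of minors of $Q$ with coefficients that tend to $0$ in $\breve E$. Hence $|f_n(z_n)|\to|f(z)|$. So for large $n$ the rank of $Q\gamma_n$ at $z_n$ is at least the rank of $Q\gamma$ at $z$.
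\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Choose a net $z_n\to z$ with $z_n$ on the graph of $h_n\in J_b(F)$, and write $h_n=k_n\nu_n(\varpi)\ell_n$ as in \eqref{eq:cartan}, for a maximal $F$-split torus $S\subset J_b$. Let $N=N_1\oplus\dots\oplus N_r$ be the decomposition into $S$-weight spaces. These are subisocrystals, because $S(F)$ commutes with $\varphi$ and acts on them through distinct characters with values in $F^\times$. Let $c_{j,n}\in F^\times$ be the scalar by which $\nu_n(\varpi)$ acts on $N_j$. After passing to a subnet and renumbering, we have
\[
|c_{1,n}|\ge\dots\ge|c_{r,n}|\qquad\text{for all }n.
\]
Let $A\subset M'$ be the sum of all subobjects that lie in $\cS$, so that $A\in\cS$. Suppose that $A\ne M'$, and let $i$ be the least index with $kN_i\not\subset A$.

\emph{Step 1: the limit of graphs.} Define automorphisms of $N=\bigoplus_jN_j$ by
\[
\alpha_n=\diag\Bigl(\frac{c_{i,n}}{c_{1,n}},\dots,\frac{c_{i,n}}{c_{i-1,n}},1,\dots,1\Bigr),\qquad
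\beta_n=\diag\Bigl(1,\dots,1,\frac{c_{i+1,n}}{c_{i,n}},\dots,\frac{c_{r,n}}{c_{i,n}}\Bigr).
\]
Then $\nu_n(\varpi)\alpha_n=c_{i,n}\beta_n$, so
\[
\gamma_n=(\ell_n^{-1}\alpha_n,\ k_n\beta_n):N\longrightarrow N\oplus N
\]
is an isomorphism onto the graph of the linear map $c_{i,n}^{-1}h_n$. The entries of $\alpha_n$ and $\beta_n$ lie in the compact ring $\cO_F$. We may therefore assume that $\alpha_n\to\alpha$ and $\beta_n\to\beta$, so that $\gamma_n$ tends to the morphism of isocrystals $\gamma=(\ell^{-1}\alpha,k\beta)$.

Both $\alpha$ and $\beta$ are diagonal, with $\alpha=1$ on $N_j$ for $j\ge i$ and $\beta=1$ on $N_j$ for $j\le i$. In particular $\ker\alpha\subset\bigoplus_{j<i}N_j$, and $\beta$ is the identity on $\ker\alpha$. Hence $\gamma$ is injective, and its image $\Gamma\subset M\oplus M'$ satisfies
\begin{equation}\label{eq:hinge}
\Gamma\cap M'=k(\ker\alpha)\subset A,\qquad \pr_2(\Gamma)\supset kN_i.
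\end{equation}

\emph{Step 2: $\Gamma$ is a subobject of $M\oplus M'$.} Consider the subbundle $\cU=\pr_1^*\Fil^m\oplus\pr_2^*\Fil^m$ of $(N\oplus N)\otimes\cO_{\cF\times\cF}$. At $z_n$, the map $c_{i,n}^{-1}h_n$ carries the first summand of $\cU$ onto the second. Its graph therefore meets $\cU_{z_n}$ in dimension $d_m$. By Lemma~\ref{lem:rank},
\[
\dim_K\bigl(\Gamma_K\cap(\Fil^m_x\oplus\Fil^m_{x'})\bigr)\ge d_m\qquad\text{for all }m.
\]
Since $\Gamma\cong N$ as an isocrystal, \eqref{eq:tH} gives $\deg\Gamma\ge\deg M=0$. As $M\oplus M'$ is weakly admissible, $\Gamma$ has degree $0$ and is a subobject in $\cW_K$.

\emph{Step 3: the contradiction.} The morphism $\pr_1:\Gamma\to M$ has kernel $\Gamma\cap M'$, which is a subobject of $A$ by \eqref{eq:hinge}, and its image is a subobject of $M$. Thus $\Gamma\in\cS$. Its quotient $\pr_2(\Gamma)$ then lies in $\cS$ too, so $\pr_2(\Gamma)\subset A$. By \eqref{eq:hinge} we get $kN_i\subset A$, against the choice of $i$.
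\end{proof}

\section{Cocompactness and the admissible locus}\label{sec:adm}

In this section $\mu$ is minuscule.

\subsection{Admissibility and Serre subcategories}

Let $C/\breve E$ be a complete algebraically closed extension. The Fargues--Fontaine curve of $C^\flat$ over $F$ has a point $\infty$ of degree one, with completed local ring $\BdR^+$, uniformizer $\xi$ and residue map $\theta:\BdR^+\to C$. We use two facts from \cite[\S8.2]{FF}. First, there is an exact tensor functor $P\mapsto\cE(P)$ from isocrystals to vector bundles on the curve, such that $\cE(P)$ has degree $-t_N(P)$ and completion $P\otimes_{\breve F}\BdR^+$ at $\infty$. Second, a vector bundle on the curve is trivial exactly when it is semistable of degree $0$.

Let $P_\mu$ be the parabolic subgroup attached to $\mu$. Because $\mu$ is minuscule, the map
\begin{equation}\label{eq:BB}
G(\BdR^+)\mu(\xi)^{-1}G(\BdR^+)/G(\BdR^+)\longrightarrow\cF(C),\qquad g\mu(\xi)^{-1}\longmapsto\theta(g)P_\mu,
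\end{equation}
is bijective \cite[Proposition~3.4.3 and Lemma~3.4.4]{CS}. If $g\mu(\xi)^{-1}$ maps to $x$, let $\cE_x$ be the modification of $\cE(N)$ at $\infty$ given by the lattice $\rho(g\mu(\xi)^{-1})(N\otimes\BdR^+)$. This is the vector bundle $\rho_*\cE_{b,x}$ attached to the $G$-bundle $\cE_{b,x}$ of \cite{CFS}.

\begin{definition}[{cf.~\cite[Definition~3.1]{CFS}}]
A point $x\in\cF(C)$ is \emph{admissible} if $\cE_x$ is trivial. The locus $\cF^\adm$ consists of the $x\in\cF^\an$ that become admissible over a complete algebraically closed extension $C$ of $\cH(x)$. Neither the choice of $\rho$ nor that of $C$ matters.
\end{definition}

It is known that $\cF^\adm\subset\cF^\wa$, that both are open in $\cF^\an$, and that they have the same classical points; see \cite[Proposition~1.36]{RZ} and \cite[Proposition~3.2]{CFS}.

\begin{proposition}\label{prop:serre}
There is a Serre subcategory $\cS\subset\cW_C$ such that a weakly admissible point $x\in\cF(C)$ is admissible if and only if $M_x\in\cS$.
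\end{proposition}
\begin{proof}
The ring $\BdR^+$ is a complete discrete valuation ring of residue characteristic $0$, so a maximal subfield containing $\breve F$ maps isomorphically onto $C$ \cite[Chapter~II, \S4]{Serre}. This gives an $\breve F$-algebra section $s:C\to\BdR^+$ of $\theta$. For a filtered isocrystal $M=(P,\Fil)$ over $C$, let $\cV(M)$ be the modification of $\cE(P)$ at $\infty$ given by the lattice
\[
\sum_m\xi^{-m}\Fil^m\otimes_{C,s}\BdR^+\ \subset\ P\otimes_{\breve F}\BdR.
\]
This is functorial in $M$, and a basis adapted to the filtration shows that $\deg\cV(M)=\deg M$. The functor $\cV$ sends strict exact sequences to exact sequences. Away from $\infty$ this is the exactness of $\cE$, and at $\infty$ it holds because strict exact sequences of filtered vector spaces split.

By Lemma~\ref{lem:abelian}, $\cV$ thus takes short exact sequences in $\cW_C$ to short exact sequences of bundles of degree $0$. In such a sequence the middle term is semistable if and only if the outer terms are. Hence the objects $M\in\cW_C$ with $\cV(M)$ semistable or zero form a Serre subcategory $\cS$.

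Finally, let $x=gP_\mu$ with $g\in G(C)$. The preimage of $x$ under \eqref{eq:BB} is represented by $s(g)\mu(\xi)^{-1}$. Since $\Fil^m_x$ is the translate by $\rho(g)$ of the sum of the $\mu$-weight spaces of weight $\ge m$, we have
\[
\rho\bigl(s(g)\mu(\xi)^{-1}\bigr)(N\otimes\BdR^+)=\sum_m\xi^{-m}\Fil^m_x\otimes_{C,s}\BdR^+.
\]
So $\cE_x=\cV(M_x)$. For weakly admissible $x$, this bundle is trivial exactly when $M_x\in\cS$.
\end{proof}

\subsection{Orbit closures and the conjecture}

\begin{theorem}\label{thm:closure}
If $D\subset\cF^\adm$ is compact, then $\overline{J_b(F)\cdot D}\cap\cF^\wa\subset\cF^\adm$.
\end{theorem}
\begin{proof}
Let $Z\subset(\cF\times\cF)^\an$ be as in Section~\ref{sec:graphs}. The set $\pr_2(Z\cap\pr_1^{-1}(D))$ is compact and contains $J_b(F)\cdot D$, so it contains the closure of $J_b(F)\cdot D$. A weakly admissible point $x'$ of this closure is therefore $\pr_2(z)$ for some $z\in Z$ with $x=\pr_1(z)\in D$. View $x$ and $x'$ as points over a complete algebraically closed extension $C$ of $\cH(z)$, and take $\cS$ from Proposition~\ref{prop:serre}. Then $M_x\in\cS$, so $M_{x'}\in\cS$ by Theorem~\ref{thm:graphs}. Thus $x'$ is admissible.
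\end{proof}

\begin{corollary}\label{cor:CFS}
For minuscule $\mu$ and any $[b]\in B(G)$, the group $J_b(F)$ acts cocompactly on $\cF^\adm$ if and only if $\cF^\adm=\cF^\wa$.
\end{corollary}
\begin{proof}
If the loci are equal, Theorem~\ref{thm:wa} applies. Conversely, suppose that $\cF^\adm=J_b(F)\cdot D$ with $D$ compact. Classical points are dense in $\cF^\an$ \cite[Proposition~2.1.15]{Berkovich}, hence in the open set $\cF^\wa$, and those in $\cF^\wa$ are admissible. So $\cF^\wa\subset\overline{J_b(F)\cdot D}$, and Theorem~\ref{thm:closure} gives $\cF^\wa\subset\cF^\adm$.
\end{proof}

\begin{remark}[Adic version]
The conjecture is stated in \cite{CFS} with a quasicompact open subset of the adic admissible locus in place of $D$. As noted in \cite[Remark~4.7]{Shram}, the two formulations are equivalent. Indeed, the adic loci are the preimages of $\cF^\adm$ and $\cF^\wa$ under the continuous equivariant surjection $\cF^{\mathrm{ad}}\to\cF^\an$. The image of a quasicompact set is compact. The preimage of a compact subset of $\cF^\adm$ is closed in $\cF^{\mathrm{ad}}$, hence quasicompact, and so it lies in a quasicompact open subset of the adic admissible locus.
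\end{remark}

\end{document}
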